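\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,float,algorithm,algorithmic,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\defect}{{\rm def}}
\newcommand{\Defect}{{\rm Def}}
\newcommand{\err}{{\rm err}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\raE}{\overrightarrow{E}}

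\title[Equivalence without loss]{Cocycle Stability and Homomorphism Stability:\\ Equivalence without Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapman and Lubotzky proved that a polygonal complex is cocycle stable in permutations if and only if its fundamental group is homomorphism stable. Passing from the complex to a spanning tree presentation multiplies the rate by the number of oriented edges. We study whether this loss can be avoided.
\begin{itemize}
\item \emph{Changing the relations removes it.} For every rate $C\eps^\theta$ with $C>2$, one can keep both the generators and the exact rate, using relations that are computed in polynomial time.
\item \emph{Changing the tree does not.} There are bounded degree cocycle expanders all of whose spanning trees lose a factor linear in the number of edges. This answers a question of Chapman and Lubotzky.
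\end{itemize}
The first result comes from a gap amplification theorem for arbitrary finite presentations. We also show that the threshold $2$ is sharp, that polynomially long relations are needed, and that the result fails for general rates.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A stability theorem says that an object which passes most local checks is close to one which passes all of them. In property testing one also asks for the \emph{rate}, which bounds the distance in terms of the fraction of failed checks. For a single finitely presented group, the constants in the rate depend on the presentation and are usually ignored (cf.\ \cite{BM}). For families of growing size, such as high dimensional expanders \cite{DM,CL2} and efficiently stable presentations \cite{CVY}, controlling these constants is the main difficulty.

Chapman--Lubotzky \cite{CL1} compared the stability of homomorphisms, of coverings and of cocycles. The last two always have the same rate. The passage from a complex to a presentation of its fundamental group, however, costs a factor equal to the number of oriented edges. They showed that a badly chosen spanning tree of the complete complex incurs such a loss, and asked whether all the spanning trees of a complex can be this bad \cite[Remark 6.8]{CL1}. As far as we know, their bound has not been improved; it is the one used in \cite{CP}.

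In this paper we answer their question positively, and then remove the loss by choosing better relations. We first recall the definitions. A \emph{rate function} is a non-decreasing $\rho\colon\mathbb R_{\geq0}\to\mathbb R_{\geq0}$ that tends to $0$ at $0$.

\subsection*{Homomorphism stability}
For $\sigma\in\Sym(n)$ and $\tau\in\Sym(N)$ with $N\geq n$, put
\[
d_h(\sigma,\tau)=1-\frac{|\{i\in[n]\mid\sigma(i)=\tau(i)\}|}{N}.
\]
The distance between two maps from a finite set to permutations is the average distance between their values. Let $\langle S|R\rangle$ be a finite presentation.\footnote{We treat $R$ as a list of words and count repetitions. Repeated words can be made distinct by conjugating them, which changes no defect.} We identify a map $f\colon S\to\Sym(n)$ with its extension to the free group $\cF(S)$. Its \emph{local} and \emph{global defects} are
\[
\defect_R(f)=\Ex_{r\in R}[d_h(f(r),\Id)],\qquad \Defect_{hom}(f)=\inf_\psi d_h(f,\psi),
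\]
where $\psi$ runs over the homomorphisms from $\langle S|R\rangle$ to $\Sym(N)$, $N\geq n$. The presentation is \emph{$\rho$-homomorphism stable} if $\Defect_{hom}(f)\leq\rho(\defect_R(f))$ for all $f$. We call two finite lists of relations \emph{equivalent} if they have the same normal closure in $\cF(S)$. Equivalent lists give the same global defect.

\subsection*{Cocycle stability}
A \emph{polygonal complex} $\cX$ is a graph with discs glued along cyclically reduced closed paths, called polygons. Our complexes are finite and connected, and have at least one polygon. We write $E(\cX)$ for the edges and $\raE(\cX)$ for the oriented edges. The \emph{size} of $\cX$ is $|E(\cX)|$ plus the total length of its polygons, and the size of a presentation is defined likewise.

A \emph{$1$-cochain} is a map $\alpha\colon\raE(\cX)\to\Sym(n)$ with $\alpha(\bar e)=\alpha(e)^{-1}$. It extends multiplicatively to paths. Its local defect $\defect_{cocyc}(\alpha)$ is the average of $d_h(\alpha(\pi),\Id)$ over the polygons $\pi$, and $\alpha$ is a \emph{cocycle} if this vanishes. Its global defect $\Defect_{cocyc}(\alpha)$ is its distance to the cocycles with values in $\Sym(N)$, $N\geq n$. The complex is \emph{$\rho$-cocycle stable} if $\Defect_{cocyc}(\alpha)\leq\rho(\defect_{cocyc}(\alpha))$ for all $\alpha$.

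\subsection*{Our results}
A spanning tree $T$ of $\cX$ gives a presentation $\pi_1(\cX,*)\cong\langle S|R\rangle$, whose generators are the edges outside $T$ and whose relations are the polygons. We call it the \emph{presentation of $T$}. Theorem 1.3 of \cite{CL1} consists of two implications:
\begin{align}
\langle S|R\rangle\text{ is $\rho$-homomorphism stable}&\ \Longrightarrow\ \cX\text{ is $\rho$-cocycle stable},\label{eq:CL1}\\
\cX\text{ is $\rho$-cocycle stable}&\ \Longrightarrow\ \langle S|R\rangle\text{ is $(|\raE(\cX)|\cdot\rho)$-homomorphism stable}.\label{eq:CL2}
\end{align}
Our main result eliminates the factor in \eqref{eq:CL2}.

\begin{thm}\label{thm:lossless}
Fix $0<\theta\leq1$ and $C_0>2$. Let $\langle S|R\rangle$ be the presentation of any spanning tree of a polygonal complex $\cX$. In time polynomial in the size of $\cX$, one can compute a list $R^*$, equivalent to $R$, such that the following hold for all rates $\rho(\eps)=C\eps^\theta$ with $C\geq C_0$.
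\begin{enumerate}
\item If $\cX$ is $\rho$-cocycle stable, then $\langle S|R^*\rangle$ is $\rho$-homomorphism stable.
\item There is $\lambda\in[0,1]$, independent of $C$, such that $\cX$ is $\rho$-cocycle stable \textbf{if and only if} $\langle S|R\cup R^*\rangle$ is $\rho$-homomorphism stable with respect to the weighted local defect $(1-\lambda)\defect_R+\lambda\,\defect_{R^*}$.
\end{enumerate}
\end{thm}

With no assumption on the rate, we obtain the following.

\begin{thm}\label{thm:general}
Let $\cX$ and $S$ be as above, and let $0<\eta\leq1$. In time polynomial in $1/\eta$ and the size of $\cX$, one can compute two presentations of $\pi_1(\cX,*)$ such that, whenever $\cX$ is $\rho$-cocycle stable:
\begin{enumerate}
\item The first, whose generating set is $S$, is homomorphism stable with rate $(2+\eta)\eps+|\raE(\cX)|\cdot\rho(\eta\eps)$.
\item The second is homomorphism stable with rate $(2+\eta)\eps+\rho(\eta\eps)$.
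\end{enumerate}
\end{thm}

The second presentation has extra generators that are trivial in the group and serve only to renormalize the distance. By \cite[Theorem 1.1]{CL1}, cocycle stability may be replaced by covering stability in both theorems. Both are deduced from the next statement, which applies to every finite presentation.

\begin{thm}[Gap amplification]\label{thm:amplify}
Given $\langle S|R\rangle$ and $0<\eta\leq1$, one can compute, in time polynomial in $1/\eta$ and the size of the presentation, a list $R_\eta$ equivalent to $R$ with the following property. If $\langle S|R\rangle$ is $\rho$-homomorphism stable, then $\langle S|R_\eta\rangle$ is homomorphism stable with rate
\[
(2+\eta)\eps+\rho(\eta\eps).
\]
\end{thm}

In particular, any linear rate can be improved to $(2+o(1))\eps$ without touching the generators. For comparison, Becker--Chapman \cite{BC} obtained a universal linear rate for finite groups, using the multiplication table presentation. In the opposite direction, every finitely presented group has presentations with an arbitrarily small Cheeger constant \cite{CL2}.

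Next, we answer the question of Chapman--Lubotzky. It follows that the relations had to be changed in Theorem \ref{thm:lossless}.

\begin{thm}\label{thm:trees}
There are a constant $C$ and infinitely many pure $2$-dimensional simplicial complexes $\cX$, with vertex degrees at most $11$, such that:
\begin{itemize}
\item $\cX$ is cocycle stable with rate $C\eps$.
\item For \textbf{every} spanning tree, with presentation $\langle S|R\rangle$, there is $f\colon S\to\Sym(3)$ with $\defect_R(f)\leq 7/|E(\cX)|$ and $\Defect_{hom}(f)\geq1/200$.
\end{itemize}
\end{thm}

Finally, none of the three restrictions in Theorem \ref{thm:lossless} can be dropped.

\begin{thm}\label{thm:tight}
In each clause, $\langle S|R\rangle$ is the presentation of the tree in question, and $R'$ is an arbitrary list equivalent to $R$.
\begin{enumerate}
\item For every $0<C<2$ there is a complex which is cocycle stable with rate $C\eps$, while for no spanning tree and no $R'$ is $\langle S|R'\rangle$ homomorphism stable with this rate.
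\item There are arbitrarily large complexes $\cX$, with polygons of length at most $4$ and cocycle stability rate $\eps$, each having a spanning tree with the following property. If the words of $R'$ have length at most $\ell$, then some $f$ satisfies $\Defect_{hom}(f)\geq1/5$ and $\defect_{R'}(f)=O(\ell\log|E(\cX)|/|E(\cX)|)$.
\item There are arbitrarily large complexes $\cX$, each $\rho$-cocycle stable for a rate with $\rho(\eps)/\eps\to\infty$ as $\eps\to0$, such that for every spanning tree and every $R'$, each homomorphism stability rate $\rho'$ of $\langle S|R'\rangle$ satisfies $\limsup_{\eps\to0}\rho'(\eps)/\rho(\eps)=\Omega(|E(\cX)|)$.
\end{enumerate}
\end{thm}

\begin{rem}
The new tester makes polynomially many queries in the size of $\cX$, independently of the degree $n$. The exponent of our polynomial is very large, while clause $(2)$ of Theorem \ref{thm:tight} gives a nearly linear lower bound. We do not determine the optimal exponent, nor the endpoint case $C=2$. The weight $\lambda$ in Theorem \ref{thm:lossless} comes from a continuity argument, and we do not claim that it can be computed efficiently.
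\end{rem}

Our main tool, Proposition \ref{prop:average}, is a short list of words whose average is almost invariant in every unitary representation of the free group. Its proof alternates powering with degree reduction by expanders, a scheme due to Reingold \cite{Rei} and Dinur \cite{Din}. Its closest relatives are the pseudorandom walks of \cite{RTV,RV} and their operator version in \cite{OSP}, which mix in the presence of a spectral gap. No gap is available in our setting. Theorem \ref{thm:amplify} may also be compared with Birget's linear speed-up of isoperimetric functions by adding relations \cite[Theorem 3.1]{Bir}.

Section \ref{sec:prelim} collects basic facts. In Section \ref{sec:average} we construct the almost invariant averages, and in Section \ref{sec:amplify} we use them to prove Theorem \ref{thm:amplify}. Theorems \ref{thm:lossless} and \ref{thm:general} are proved in Section \ref{sec:equiv}. Sections \ref{sec:trees} and \ref{sec:tight}, which rely only on Section \ref{sec:prelim}, contain the proofs of Theorems \ref{thm:trees} and \ref{thm:tight}.

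\section{\textbf{Preliminaries}}\label{sec:prelim}

For $\sigma\in\Sym(n)$ and $\tau\in\Sym(N)$ with $N\geq n$, let $\err(\sigma,\tau)=|\{i\in[n]\mid\sigma(i)\neq\tau(i)\}|$. Then
\begin{equation}\label{eq:err}
d_h(\sigma,\tau)=\frac{N-n+\err(\sigma,\tau)}{N}\geq\frac{\err(\sigma,\tau)}{n}.
\end{equation}
The quantity $\err$ is unchanged when both permutations are inverted, and it is subadditive under products. Hence, for maps $f,g$ on $S$ and a word $w=s_1^{\pm1}\cdots s_\ell^{\pm1}$,
\begin{equation}\label{eq:word}
\err(f(w),g(w))\leq\sum_{i=1}^\ell\err(f(s_i),g(s_i)).
\end{equation}
Let $R'$ be a finite list in the normal closure of $R$. Writing its words as products of conjugates of elements of $R^{\pm1}$, we get a constant $K$ such that
\begin{equation}\label{eq:compare}
\forall f\ \colon\ \ \defect_{R'}(f)\leq K\defect_R(f).
\end{equation}

For $f\colon S\to\Sym(n)$, let $\Defect^=(f)$ be the distance from $f$ to the homomorphisms from $\langle S|R\rangle$ into the same group $\Sym(n)$.

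\begin{fact}[cf.\ \cite{GR}]\label{fact:finite}
If $\langle S|R\rangle$ is a finite group, then $\Defect^=(f)=O(\defect_R(f))$, with a constant depending only on the presentation.
\end{fact}
\begin{proof}
The normal closure of $R$ has finite index, so it is finitely generated. By \eqref{eq:compare}, it moves $O(n\,\defect_R(f))$ points. The set of these points is $\cF(S)$-invariant. Replace $f$ by the trivial action on it.
\end{proof}

A map $\beta$ from the vertices of $\cX$ to $\Sym(n)$ acts on $1$-cochains by $\beta.\alpha(x\xrightarrow{e}y)=\beta(x)^{-1}\alpha(e)\beta(y)$. This action preserves both defects, and can make a cochain trivial on any given forest. If $\langle S|R\rangle$ is the presentation of $T$, then restriction to $S$ identifies the cochains that are trivial on $T$ with the maps $S\to\Sym(n)$, and it preserves the local defect \cite[Section 6]{CL1}.

\section{\textbf{Almost invariant averages over the free group}}\label{sec:average}

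Given a list $W$ of elements of $\cF(S)$ and a unitary representation of $\cF(S)$ on a Hilbert space $\HH$, let $M_W=\Ex_{w\in W}[w]$ be the corresponding averaging operator. In this section we prove the following.

\begin{prop}\label{prop:average}
Given a finite non-empty set $S$ and $0<\delta<1$, one can compute in time polynomial in $|S|/\delta$ a list $W$ of words in $S^{\pm1}$ such that, in every unitary representation of $\cF(S)$,
\[
\forall s\in S\ \colon\ \ \|sM_W-M_W\|\leq\delta.
\]
\end{prop}

A long lazy random walk has this invariance, but gives an exponentially long list. We shorten the list using the expanders of Margulis and Gabber--Galil. These are $8$-regular graphs on $(\ZZ/q)^2$, defined by four explicit permutations and their inverses, whose second eigenvalue is at most $5\sqrt2$ \cite[Theorem 8.2]{HLW}.

For a finite set $Q$, equip $\HH^Q$ with the norm $\|v\|^2=\Ex_{b\in Q}\|v(b)\|^2$. Let $\Pi v=\Ex_b[v(b)]\in\HH$, and let $\bar v\in\HH^Q$ be the constant function with value $\Pi v$. Since $8-5\sqrt2>1/2$, applying the eigenvalue bound in each coordinate gives:

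\begin{fact}\label{fact:expander}
If $|Q|$ is a perfect square, then there are explicit permutations $\sigma_1,\dots,\sigma_4$ of $Q$ such that $\|v-\bar v\|^2\leq2\sum_{i=1}^4\|v\circ\sigma_i-v\|^2$ for every Hilbert space $\HH$ and every $v\in\HH^Q$.
\end{fact}

The \emph{energy} of a vector with respect to five unitaries $U_1,\dots,U_5$ is $\cE(v)=\sum_{i}\|U_iv-v\|^2$. Given unitaries $(V_b)_{b\in Q}$ on $\HH$, with $|Q|$ a perfect square, their \emph{reduction} consists of the following five unitaries on $\HH^Q$:
\[
U_iv=v\circ\sigma_i\quad(1\leq i\leq4),\qquad (U_5v)(b)=V_b\,v(b).
\]

\begin{claim}\label{claim:reduce}
The energy of the reduction satisfies $\Ex_b\|V_b\Pi v-\Pi v\|^2\leq9\,\cE(v)$.
\end{claim}
\begin{proof}
The left hand side is $\|U_5\bar v-\bar v\|^2$. By Fact \ref{fact:expander} and Cauchy--Schwarz,
\[
\|U_5\bar v-\bar v\|\leq\|U_5v-v\|+2\|v-\bar v\|\leq\|U_5v-v\|+\sqrt8\Big(\sum_{i=1}^4\|U_iv-v\|^2\Big)^{1/2}\leq3\sqrt{\cE(v)}.\qedhere
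\]
\end{proof}

Given any five unitaries, let $A=\frac12+\frac1{20}\sum_i(U_i+U_i^{-1})$ be their lazy walk operator. It is an average of $20$ unitaries, ten of which are the identity, and $0\leq A\leq1$. Expanding the power, write $A^{180}=\Ex_{b\in Q}[V_b]$ with $|Q|=20^{180}$. We call $(V_b)_{b\in Q}$ the list of \emph{walks}.

\begin{claim}\label{claim:power}
For every vector $u$, we have $\cE(A^{90}u)\leq\frac1{18}\Ex_b\|V_bu-u\|^2$.
\end{claim}
\begin{proof}
We have $\cE(v)=20\langle(1-A)v,v\rangle$, and $180(1-x)x^{180}\leq1-x^{180}$ on $[0,1]$. Therefore
\[
\cE(A^{90}u)=20\langle(1-A)A^{180}u,u\rangle\leq\tfrac19\langle(1-A^{180})u,u\rangle=\tfrac1{18}\Ex_b\|V_bu-u\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
We build Hilbert spaces $\HH_0,\HH_1,\dots$, each with five unitaries. On $\HH_0=\HH^{S\times S}$ take the reduction of the list $V_{(s,s')}=s$. On $\HH_{j+1}=\HH_j^Q$ take the reduction of the list of walks of level $j$. Let $\cE_j$ and $A_j$ be the energy and the lazy walk operator of level $j$. Let $\Pi_0\colon\HH_0\to\HH$ and $\Pi_{j+1}\colon\HH_{j+1}\to\HH_j$ be the averaging maps. Claims \ref{claim:reduce} and \ref{claim:power} give
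\[
\forall v\in\HH_{j+1}\ \colon\ \ \cE_j(A_j^{90}\Pi_{j+1}v)\leq\tfrac12\cE_{j+1}(v).
\]
Let $k=\lceil\log_2(180|S|/\delta^2)\rceil$, let $\iota\colon\HH\to\HH_k$ be the isometric embedding as constant functions, and put
\[
M=\Pi_0\,(A_0^{90}\Pi_1)(A_1^{90}\Pi_2)\cdots(A_{k-1}^{90}\Pi_k)\,\iota .
\]
Each bracket halves the energy, and $\cE_k(\iota v)\leq20\|v\|^2$. Applying Claim \ref{claim:reduce} once more, at level $0$, we get for every $s\in S$ and $v\in\HH$ that
\[
\|sMv-Mv\|^2\leq9|S|\cdot2^{-k}\cdot20\|v\|^2\leq\delta^2\|v\|^2.
\]

It remains to write $M$ as $M_W$. We have $\HH_j=\HH^{D_j}$ with $D_j=S^2\times Q^j$. By induction, each of the five unitaries of level $j$ has the form $(Uv)(i)=w_i\,v(\kappa(i))$, where $\kappa$ is a permutation of $D_j$ and the $w_i$ are words of length at most $180^j$. These data are explicit and do not depend on the representation. Expanding all the averages in $M$ therefore gives $M=M_W$, where $W$ consists of $|S|^220^{270k}$ words of length at most $180^k$. Since $k=O(\log(2|S|/\delta))$, the computation takes polynomial time.
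\end{proof}

\section{\textbf{Amplifying the homomorphism tester}}\label{sec:amplify}

In this section we prove Theorem \ref{thm:amplify}. We may assume that $R$ contains a non-empty word. Let $\ell$ be the maximal length of a word in $R$, and put
\[
K=\frac{3\ell}{\eta},\qquad\delta=\frac{\eta}{10K|S|}.
\]
We apply Proposition \ref{prop:average} twice with this $\delta$. For the alphabet $S$ it gives a list $W$, and for the alphabet $W\times R$ it gives a list $W'$. Let $R_\eta$ be the image of $W'$ under the substitution $(w,r)\mapsto w^{-1}rw$. Thus $\defect_{R_\eta}$ is the rejection probability of the following tester.

\begin{algorithm}[H]
\caption{\quad\texttt{Amplified tester for} $f\colon S\to\Sym(n)$}
\begin{algorithmic}[1]
\STATE Draw a uniform word from $W'$ and a uniform point $x\in[n]$.
\STATE Replace each letter $(w,r)$ of the word by $w^{-1}rw$, obtaining $r^*\in\cF(S)$.
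\STATE Accept exactly when $f(r^*)$ fixes $x$.
\end{algorithmic}
\end{algorithm}

A representation of $\cF(S)$ pulls back along the substitution. So, in every unitary representation of $\cF(S)$,
\begin{equation}\label{eq:second}
\forall w\in W,\ r\in R\ \colon\ \ \|(w^{-1}rw-1)M_{R_\eta}\|\leq\delta.
\end{equation}

\begin{claim}\label{claim:equivalent}
The lists $R$ and $R_\eta$ are equivalent.
\end{claim}
\begin{proof}
By construction, $R_\eta$ lies in the normal closure of $R$. In the regular representation of the group $\langle S|R_\eta\rangle$ we have $M_{R_\eta}=1$, and every non-trivial element is at distance at least $\sqrt2$ from $1$. By \eqref{eq:second}, every $r\in R$ is trivial in this group.
\end{proof}

Fix $f\colon S\to\Sym(n)$ and let $\eps=\defect_{R_\eta}(f)$. The group $\cF(S)$ acts through $f$ on $[n]$, and hence on $\ell^2([n])$ with the counting measure. Let $B$ be the set of points moved by some $r\in R$. Let $Z$ be the set of points moved by some $w^{-1}rw$ with $w\in W$ and $r\in R$.

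The first step shows that each point of $Z$ is detected with probability almost $1/2$. For $n=2$, this is the familiar property of small-bias sets \cite{NN}.

\begin{claim}\label{claim:detect}
$|Z|\leq\frac{2}{1-\delta}\,\eps n$.
\end{claim}
\begin{proof}
Let $x\in Z$ be moved by $c=w^{-1}rw$. The vector $p=M_{R_\eta}\one_x$ is the distribution of $r^*x$ for a uniform $r^*\in R_\eta$. Evaluating $cp-p$ at $cx$ and using \eqref{eq:second}, we get $p(x)-p(cx)\leq\delta$. Also $p(x)+p(cx)\leq1$. Hence $x$ is moved by a fraction $1-p(x)\geq(1-\delta)/2$ of the words in $R_\eta$. Now sum over $x\in Z$.
\end{proof}

The second step encloses $B$ in a set which is hardly larger than $Z$ and has a very small boundary. For $U\subseteq[n]$, write $\partial U=\sum_{s\in S}|sU\setminus U|$. Note that $|sU\setminus U|=|s^{-1}U\setminus U|=\frac12|sU\triangle U|$.

\begin{claim}\label{claim:enclose}
There is a set $U\supseteq B$ with $|U|+K\,\partial U\leq(2+\eta)\eps n$.
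\end{claim}
\begin{proof}
Let $u=M_W\one_Z$, so that $u(x)$ is the fraction of $w\in W$ with $w^{-1}x\in Z$. If $r$ moves $x$, then $w^{-1}rw$ moves $w^{-1}x$. Hence $u=1$ on $B$. Moreover, $\|u\|_2^2\leq|Z|$ and $\|su-u\|_2^2\leq\delta^2|Z|$ for $s\in S$.

As in the proof of Cheeger's inequality, let $U=\{x\mid u(x)^2>\tau\}$ for a uniform $\tau\in(0,1)$. Then $U\supseteq B$ and $\Ex|U|=\|u\|_2^2\leq|Z|$, while
\[
\Ex|sU\triangle U|=\|(su)^2-u^2\|_1\leq\|su-u\|_2\|su+u\|_2\leq2\delta|Z|.
\]
So for some $\tau$, by Claim \ref{claim:detect},
\[
|U|+K\,\partial U\leq(1+K|S|\delta)|Z|\leq2\cdot\frac{1+\eta/10}{1-\eta/10}\,\eps n\leq(2+\eta)\eps n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amplify}]
Take $U$ from Claim \ref{claim:enclose}, and define $g\colon S\to\Sym(n)$ as follows. The permutation $g(s)$ fixes $U$ pointwise. It agrees with $f(s)$ at every $x\notin U$ with $sx\notin U$, and is completed arbitrarily to a permutation of $[n]\setminus U$. Then
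\[
d_h(f,g)\leq\frac{|U|+\partial U}{n}\leq(2+\eta)\eps.
\]
Let $r\in R$. Clearly $g(r)$ fixes $U$ pointwise. If $x\notin U$, then $f(r)$ fixes $x$, since $B\subseteq U$. Hence $g(r)$ fixes $x$ too, unless the $f$-trajectory of $x$ along the letters of $r$ enters $U$. At each of the at most $\ell$ steps, at most $\partial U$ trajectories pass from $[n]\setminus U$ into $U$. Therefore
\[
\defect_R(g)\leq\frac{\ell\,\partial U}{n}\leq\frac{3\ell\eps}{K}=\eta\eps.
\]
If $\langle S|R\rangle$ is $\rho$-homomorphism stable, we conclude that
\[
\Defect_{hom}(f)\leq d_h(f,g)+\Defect_{hom}(g)\leq(2+\eta)\eps+\rho(\eta\eps).
\]
Equivalence is Claim \ref{claim:equivalent}, and the running time is polynomial by Proposition \ref{prop:average}.
\end{proof}

\section{\textbf{Proving the equivalence without loss}}\label{sec:equiv}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Clause $(1)$ follows from \eqref{eq:CL2} and Theorem \ref{thm:amplify}, with the presentation $\langle S|R_\eta\rangle$.

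For clause $(2)$, let $D$ be a set of $|S|\cdot|\raE(\cX)|$ new letters. Consider the presentation $\langle S\cup D|R\cup D\rangle$ of the same group, and put $L=|R|+|D|$. Let $f\colon S\cup D\to\Sym(n)$ have local defect $\eps$, and let $\alpha$ be the cochain that is trivial on $T$ and equals $f$ on $S$. Both $\defect_{cocyc}(\alpha)$ and $\Ex_{z\in D}[d_h(f(z),\Id)]$ are at most $L\eps$.

For $s\in S$, let $\gamma_s$ be the loop that goes from $*$ to $s$ in $T$, crosses $s$, and returns in $T$. Given a cocycle $\varphi$ with values in $\Sym(N)$, define a homomorphism by $\psi(s)=\varphi(\gamma_s)$ on $S$ and $\psi=\Id$ on $D$. We have $f(s)=\alpha(\gamma_s)$, and $\gamma_s$ uses each edge at most twice. So \eqref{eq:word} gives
\[
\sum_{s\in S}\err(f(s),\psi(s))\leq|D|\Ex_{e\in E(\cX)}[\err(\alpha(e),\varphi(e))].
\]
By \eqref{eq:err}, $d_h(f,\psi)\leq d_h(\alpha,\varphi)+L\eps$. Hence $\langle S\cup D|R\cup D\rangle$ is stable with rate $L\eps+\rho(L\eps)$. Apply Theorem \ref{thm:amplify} to it, with parameter $\eta/(L+1)$.
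\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lossless}]
Choose $0<\eta\leq1$ such that
\[
\frac{2+\eta}{C_0}+|\raE(\cX)|\,\eta^\theta\leq1.
\]
As $C_0>2$, this can be done with $1/\eta=O(|\raE(\cX)|^{1/\theta})$. Let $R^*=R_\eta$. For $C\geq C_0$ and $\eps\leq1$ we have $(2+\eta)\eps+|\raE(\cX)|\,C(\eta\eps)^\theta\leq C\eps^\theta$. Thus clause $(1)$ follows from Theorem \ref{thm:general}.

For clause $(2)$, put
\[
h_\cX=\inf_\alpha\frac{\defect_{cocyc}(\alpha)}{\Defect_{cocyc}(\alpha)^{1/\theta}},\qquad
h(\lambda)=\inf_f\frac{(1-\lambda)\defect_R(f)+\lambda\,\defect_{R^*}(f)}{\Defect_{hom}(f)^{1/\theta}},
\]
where the infima are over inputs with positive global defect. Such inputs exist, because $\cX$ has a polygon and free groups are residually finite. Stability with rate $C\eps^\theta$ means that the relevant infimum is at least $C^{-1/\theta}$.

If $h_\cX\geq C_0^{-1/\theta}$, take $\lambda=1$. By clause $(1)$, both conditions then hold for all $C\geq C_0$. Otherwise, \eqref{eq:CL1} and clause $(1)$ give $h(0)\leq h_\cX\leq h(1)$. The function $h$ is an infimum of non-negative affine functions. It is therefore concave and upper semicontinuous, and hence continuous on $[0,1]$. Take $\lambda$ with $h(\lambda)=h_\cX$.
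\end{proof}

\section{\textbf{Complexes with no good spanning tree}}\label{sec:trees}

In this section we prove Theorem \ref{thm:trees}. Let $H$ be a simple $3$-regular graph on $\nu$ vertices, taken from a family with edge expansion at least $h_0>0$ (cf.\ \cite{HLW}). Let $\cP$ be the triangulation of the projective plane with $6$ vertices, $15$ edges and $10$ triangles. Fix a $3$-cycle $c=x^0x^1x^2$ that generates $\pi_1(\cP,x^0)\cong\ZZ/2$.

Take a copy $(\cP_v,c_v)$ for each vertex $v$ of $H$. For each edge $uv$ of $H$, oriented arbitrarily, join $c_u$ to $c_v$ by the cylinder with triangles $x_u^ix_u^{i+1}x_v^{i+1}$ and $x_u^ix_v^ix_v^{i+1}$, $i\in\ZZ/3$. The resulting pure simplicial complex $\cX$ has $6\nu$ vertices, $24\nu$ edges and $19\nu$ triangles. Its vertex degrees are at most $11$, and each edge lies in at most $5$ triangles. Cutting a cylinder along the edge $e=x_u^0x_v^0$ gives a disc with boundary $c_u\,e\,\bar c_v\,\bar e$. So, by van Kampen's theorem, $\pi_1(\cX,*)\cong\ZZ/2\times F$ with $F$ free, and every $c_v$ is freely homotopic to the central involution.

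\begin{claim}\label{claim:expands}
$\cX$ is cocycle stable with rate $C\eps$, where $C$ depends only on $h_0$.
\end{claim}
\begin{proof}
Let $\alpha$ be a cochain with values in $\Sym(n)$. Let $\Delta$ be the sum of $\err(\alpha(\pi),\Id)$ over all triangles $\pi$, and let $\Delta_{uv}$ be the same sum over the cylinder of $uv$. The \emph{cost} of a modification of $\alpha$ is the sum over the edges of $\err$ between the old and new values. A modification increases $\Delta$ by at most five times its cost. It thus suffices to reach a cocycle in four steps, each costing $O(\Delta)$ for the current value of $\Delta$.

First, we may assume that $\alpha$ is trivial on the star of $x_v^0$ in each $\cP_v$. By Fact \ref{fact:finite}, at cost $O(\Delta)$ we can make $\alpha$ a cocycle on each $\cP_v$. Now $a_v=\alpha(c_v)$ satisfies $a_v^2=\Id$, and each edge of $\cP_v$ carries $\Id$ or $a_v$, according to its class in $\ZZ/2$.

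Second, let $k_v$ be the number of transpositions in $a_v$, and let $t_{uv}=\alpha(x_u^0x_v^0)$. The disc above shows that $\err(a_ut_{uv},t_{uv}a_v)\leq\Delta_{uv}$, and so $|k_u-k_v|\leq\Delta_{uv}$. Let $k$ be a median of the numbers $k_v$. Applying edge expansion to their level sets gives
\[
h_0\sum_v|k_v-k|\leq\sum_{uv}|k_u-k_v|\leq\Delta.
\]
By adding or deleting transpositions in each $a_v$, we arrange at cost $O(\Delta)$ that all the $a_v$ are conjugate.

Third, the set $Y=\{y\mid a_ut_{uv}y=t_{uv}a_vy\}$ is $a_v$-invariant and misses at most $\Delta_{uv}$ points. The map $t_{uv}$ is an isomorphism from $(Y,a_v)$ to $(t_{uv}Y,a_u)$. Since $a_u$ and $a_v$ have the same cycle type, so do their restrictions to the complements of these sets. Hence we can redefine $t_{uv}$ outside $Y$ so that $a_ut_{uv}=t_{uv}a_v$.

Fourth, go around each cylinder and redefine its other five interior edges in turn, each time satisfying one more triangle. This costs $O(\Delta_{uv})$. The sixth triangle is then satisfied, because the boundary of the disc is mapped to $\Id$.
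\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
In view of Claim \ref{claim:expands}, it remains to treat a spanning tree $T$. Mark the $\nu$ vertices $x_v^0$. There is a vertex $p$ such that each component of $T-p$ contains at most $\nu/2$ marks. One of these at most $11$ components, say $A$, contains at least $(\nu-1)/11$ marks. Let $e_0$ be the edge of $T$ joining $A$ to $p$.

Let $\varphi$ be the cocycle, trivial on $T$, that corresponds to the projection of $\ZZ/2\times F$ onto $\langle(1\,2)\rangle\leq\Sym(3)$. Let $\beta$ equal $(2\,3)$ on $A$ and $\Id$ elsewhere. The cocycle $\beta.\varphi$ is trivial on $T\setminus\{e_0\}$. Reset its value at $e_0$ to $\Id$, call the result $\alpha$, and let $f=\alpha|_S$. Only triangles containing $e_0$ are violated, so
\[
\defect_R(f)\leq\frac5{19\nu}\leq\frac7{|E(\cX)|}.
\]

At most one of the cycles $c_v$ contains $e_0$. For all the others, $\alpha(c_v)=(1\,3)$ if $x_v^0\in A$, and $\alpha(c_v)=(1\,2)$ otherwise. So we can form at least $(\nu-12)/11$ disjoint pairs of cycles, with one cycle of each kind in each pair. Let $\psi$ be a cocycle with values in $\Sym(3)$ that is trivial on $T$. Every $\psi(c_v)$ is the image of the central involution, so it does not depend on $v$. Since $d_h((1\,2),(1\,3))=1$, inequality \eqref{eq:word} shows that the edges of each pair contribute at least $1$ to $\sum_{s\in S}d_h(f(s),\psi(s))$. As $|S|=18\nu+1$, for large $\nu$ we get
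\[
d_h(f,\psi|_S)\geq\frac{\nu-12}{11(18\nu+1)}\geq\frac1{200}.
\]
Homomorphisms into $\Sym(N)$ with $N\geq4$ are at distance at least $1/4$ from $f$.
\end{proof}

\section{\textbf{Tightness}}\label{sec:tight}

The three subsections below prove the three clauses of Theorem \ref{thm:tight}. The first and the last use the following complexes. Given $\langle S|R\rangle$, with relations that define distinct polygons, let $\cX_m$ be its presentation complex with every loop subdivided into $m$ edges.

\begin{claim}\label{claim:subdivide}
The presentation of every spanning tree of $\cX_m$ is $\langle S|R\rangle$. If $\Defect^=(f)\leq\rho(\defect_R(f))$ for all $f$, then $\cX_m$ is $(\rho/m)$-cocycle stable.
\end{claim}
\begin{proof}
A spanning tree omits exactly one edge from each subdivided loop. Multiplying a cochain $\alpha$ along these loops gives a map $f\colon S\to\Sym(n)$ with the same local defect. Given a homomorphism $\psi$ into $\Sym(n)$, change $\alpha$ on one edge of each loop so that the products become the values of $\psi$. The result is a cocycle at distance $d_h(f,\psi)/m$ from $\alpha$.
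\end{proof}

\subsection{The constant $2$}
Let $H_k=\FF_2^k\times\FF_2^k\times\FF_2$ be the Heisenberg group, with product
\[
(u,v,z)(u',v',z')=(u+u',\,v+v',\,z+z'+u\cdot v').
\]
Its irreducible representations that are non-trivial on the center have dimension $2^k$. Hence the center acts trivially in every action on fewer than $2^k$ points. Choose a presentation $H_k\cong\langle S|R\rangle$ whose generators are $x_i=(e_i,0,0)$ and $y_i=(0,e_i,0)$ for $1\leq i\leq k$, together with $k^2$ letters $z_j$, each representing $(0,0,1)$. By Fact \ref{fact:finite} and Claim \ref{claim:subdivide}, $\cX_m$ is cocycle stable with rate $C\eps$ once $m$ is large.

Fix $t$, and view $H_t$ as a subgroup of $\Sym(2^{2t+1})$ through its regular action. Pick independent uniform vectors $u_i,v_i\in\FF_2^t$, and put
\[
f(x_i)=(u_i,0,0),\qquad f(y_i)=(0,v_i,0),\qquad f(z_j)=(0,0,1).
\]
A homomorphism from $H_k$ either has degree at least $2^k$, or is at distance $1$ from $f$ on every $z_j$. Thus, for every choice of the vectors,
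\[
\Defect_{hom}(f)\geq\min\Big\{1-2^{2t+1-k},\ \frac{k}{k+2}\Big\}.
\]

Let $r$ be a word that is trivial in $H_k$. Each $x_i^{\pm1}$ and each $y_i^{\pm1}$ occurs in it an even number of times. Therefore $f(r)=(0,0,b+\sum_{i,j}m_{ij}\,u_i\cdot v_j)$, for a bit $b$ and a matrix $(m_{ij})$ that depend only on $r$. Evaluating $r$ in $H_k$ shows that $b=\sum_im_{ii}$. If the matrix vanishes, then $f(r)=\Id$. If it has rank $d\geq1$, then the expectation of $(-1)^{\sum m_{ij}u_i\cdot v_j}$ is $2^{-td}$. In both cases, $f(r)\neq\Id$ with probability at most $(1+2^{-t})/2$.

So for every $R'$ there is a choice of $f$ with $\defect_{R'}(f)\leq(1+2^{-t})/2$. Given $C<2$, take $t$ with $C(1+2^{-t})/2<1$, and then take $k$ large. We get $\Defect_{hom}(f)>C\,\defect_{R'}(f)$, which proves clause $(1)$.\qed

\subsection{The length of the relations}
Let $k\geq4$ and $n=2^k$. Let $c_1\cdots c_n$ be a de Bruijn word in the letters $a,b$: each letter occurs $n/2$ times, and no subword of length $k$ occurs twice. The complex $\cX$ has vertices $v_0,\dots,v_n$ and two loops $a,b$ at $v_0$. For $1\leq i\leq n$ it has edges $t_i\colon v_i\to v_{i-1}$ and $y_i\colon v_i\to v_0$, and the polygon $t_i\,y_{i-1}\,c_i\,\bar y_i$, where $y_0$ is the empty path. Each $t_i$ occurs in just one polygon, and only once. Redefining these edges shows that $\cX$ is cocycle stable with rate $\eps$.

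Take $T=\{t_1,\dots,t_n\}$. Then $S=\{a,b,y_1,\dots,y_n\}$, the group is free on $a,b$, and $y_i=c_1\cdots c_i$. We use the counting quasimorphisms of Brooks \cite{Bro}, modulo $2$. For $n/4<j\leq3n/4$, let $q_j(g)\in\FF_2$ count the occurrences of $(c_{j-k+1}\cdots c_j)^{\pm1}$ in the reduced word of $g$. Note that $q_j(g^{-1})=q_j(g)$.

Given $g$ and $h$, write $g=g'p$, $h=p^{-1}h'$ and $gh=g'h'$ without cancellation. In the sum $q_j(g)+q_j(h)+q_j(gh)$, the occurrences inside $g'$, $h'$ and $p^{\pm1}$ cancel in pairs. Fewer than $3k$ subwords of length $k$ cross the three junctions. Hence $q_j(gh)=q_j(g)+q_j(h)$ for all but at most $3k$ values of $j$.

Let $f_j\colon S\to\FF_2\cong\Sym(2)$ be the restriction of $q_j$. A relation of length at most $\ell$ is violated by at most $3k\ell$ of these $n/2$ maps. So some $j$ satisfies $\defect_{R'}(f_j)\leq6k\ell/n$.

On the other hand, $f_j(y_i)=1$ exactly when $i\geq j$. Hence $f_j$ differs from the trivial homomorphism on at least $n/4$ generators. A non-trivial homomorphism $\psi$ to $\FF_2$ has $\psi(y_i)\neq\psi(y_{i-1})$ for at least $n/2$ values of $i$, while $f_j$ changes its value only once. So these two also differ on at least $n/4$ generators. Homomorphisms of larger degree are at distance at least $1/3$. Altogether, $\Defect_{hom}(f_j)\geq\frac{n}{4(n+2)}\geq\frac15$. Since $|E(\cX)|=2n+2$, this proves clause $(2)$.\qed

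\subsection{General rates}
Let $\Gamma=\langle S|R\rangle=\langle a,t\,|\,tat^{-1}a^{-2}\rangle$, and put
\[
\sigma(\eps)=\sup\{\Defect_{hom}(f)\mid\defect_R(f)\leq\eps\}.
\]
Becker--Lubotzky--Thom \cite{BLT} proved that $\Gamma$ is stable in permutations, so $\sigma$ is a rate function. We need to know that it decays slowly, and that it also controls $\Defect^=$.

\begin{claim}\label{claim:slow}
For $0<\eps\leq1$, we have $\sigma(\eps)=\Omega(1/\log(2/\eps))$.
\end{claim}
\begin{proof}
Let $k\geq2$ and $q=2^k-1$. Write the elements $0,\dots,q-1$ of $\ZZ/q$ with $k$ binary digits, so that doubling rotates the digits. Let $\chi(x)$ be the leading digit of $x$, and $s(x)$ the sum of its digits. On $\ZZ/q\times\FF_2$, define
\[
f(a)(x,z)=(x+1,z),\qquad f(t)(x,z)=(2x,z+\chi(x)).
\]
Only two values of $x$ satisfy $\chi(x)\neq\chi(x+1)$, so $\defect_R(f)=2/q$. We have $f(t^k)(x,z)=(x,z+s(x))$. Hence $f(a)$ and $f(t^kat^{-k})$ fail to commute at $(x,z)$ whenever $s(x)+s(x+2)$ is odd. This includes all $x$ divisible by $4$, and thus at least a quarter of the points. The word $[a,t^kat^{-k}]$ has length $4k+4$ and is trivial in $\Gamma$. By \eqref{eq:err} and \eqref{eq:word}, $\Defect_{hom}(f)\geq1/(32(k+1))$. Take $k=\lceil\log_2(3/\eps)\rceil$.
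\end{proof}

\begin{lem}\label{lem:shrink}
Let $Y$ be a transitive $\Gamma$-set with $L$ points, and let $0\leq D<L$. There are a $\Gamma$-set $Y'$, possibly empty, with $0\leq L-D-|Y'|=O(L/\log2L)$, and an injection $\psi\colon Y'\to Y$ that commutes with $a$ and $t$ at all but $O(L/\log2L)$ points.
\end{lem}
\begin{proof}
We may assume that $L$ is large. Since $a$ is conjugate to $a^2$, it acts with odd order, and so it generates a normal subgroup of the image of $\Gamma$. Hence $Y=\ZZ/q\times\ZZ/h$ with $q$ odd, where
\[
a(x,j)=(x+1,j),\qquad t(x,j)=(2x+c_j,j+1)
\]
for some integers $c_j$. Conversely, any such data define an action. We call $j$ the \emph{level} of $(x,j)$. If $q\leq\sqrt L$, keep the first $\lfloor(L-D)/q\rfloor$ levels, and let $t$ send the last of them to the first. This changes $t$ on at most $q$ points, as required.

Assume now that $q>\sqrt L$. Let $k=\lfloor\frac18\log_2q\rfloor$ and $\ell=2k$, so that $4^\ell\leq\sqrt q$. Let $q'$ be the largest integer with $q'\leq q-D/h-3\cdot4^\ell$ and $q'\equiv q\pmod{2^\ell}$. Then $0\leq L-D-hq'\leq4h\sqrt q\leq4L^{3/4}$. If $q'\leq0$, take $Y'=\emptyset$. Otherwise, let $Y'=\ZZ/q'\times\ZZ/h$, with all its constants equal to $0$.

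\emph{Matching along $a$.} Choose real numbers $\xi_j$, $j\in\ZZ/h$, with $\xi_{j+1}=2\xi_j-c_j$; this is possible as $2^h\neq1$. Let $\vartheta(x,j)\in[0,1)$ be the fractional part of $(x+\xi_j)/q$. Then $\vartheta(tp)\equiv2\vartheta(p)\pmod1$. Put
\[
F(p)=\lfloor2^\ell\vartheta(p)\rfloor,\qquad P(p)=F(t^{-\ell}p),
\]
and view these also as strings of $\ell$ binary digits. For $-\ell\leq i\leq0$, the string $F(t^ip)$ is a fixed window in the concatenation of $P(p)$ and $F(p)$. A \emph{run} is the set of points with a given level and a given value of $F$. Ordered by $\vartheta$, it has the form $p,ap,a^2p,\dots$, and its length differs from $q/2^\ell$ by less than $1$. We have $2^\ell\vartheta(t^{-\ell}p)=P(p)+\vartheta(p)$, and the values of $\vartheta$ on one level differ by multiples of $1/q$. So consecutive points of a run satisfy
\[
q\,(P(ap)-P(p))\equiv-1\pmod{2^\ell}.
\]
Make the same definitions in $Y'$. Along the runs of both sets, $P$ advances by the same odd residue modulo $2^\ell$. Each run of $Y$ is longer than the corresponding run of $Y'$ by at least $2^\ell$. Hence there is an injection $\psi_0\colon Y'\to Y$ that preserves $F$ and $P$, and maps each run, in order, onto consecutive points of the corresponding run.

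\emph{Markers.} We use the winnowing rule of \cite{SWA}. Order $\{0,1\}^k$ at random. Let $\cM$ consist of the strings of length $\ell$ in which the first or the last of the $k+1$ subwords of length $k$ is minimal among these subwords. Two given subwords of a uniform string coincide with probability $2^{-k}$. So for some order, the density of $\cM$ is at most $\frac2{k+1}+(k+1)^22^{-k}=O(1/k)$. In any infinite string, suppose that the minimum of the subwords of length $k$ starting at positions $0,\dots,2k$ is attained at $i$. Then the subword of length $\ell$ starting at $i$ (if $i\leq k$) or at $i-k$ (if $i>k$) lies in $\cM$. Applying this to the binary digits of $\vartheta(p)$, we see that
\[
\tau(p)=\min\{i\geq0\mid F(t^ip)\in\cM\}\leq k.
\]

\emph{Matching along $t$.} Define $\psi(p)=t^{-\tau(p)}\psi_0(t^{\tau(p)}p)$. Since $\psi_0$ preserves $F$ and $P$, we have $F(t^i\psi(p))=F(t^ip)$ for $0\leq i\leq\tau(p)$. Thus $\tau(\psi(p))=\tau(p)$, and so $\psi$ is injective. If $\tau(p)>0$, then $\psi(tp)=t\psi(p)$. At most $h|\cM|(q2^{-\ell}+1)=O(L/k)$ points have $\tau(p)=0$.

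Finally, suppose that none of $p,tp,\dots,t^kp$ is among the last $2^k$ points of its run. This excludes at most $(k+1)h2^{\ell+k}\leq h\sqrt q$ points. For $0\leq i\leq k$, the point $t^iap=a^{2^i}t^ip$ then lies in the run of $t^ip$. So $\tau(ap)=\tau(p)=\tau$, and $\psi(ap)=t^{-\tau}a^{2^\tau}\psi_0(t^\tau p)=a\psi(p)$.
\end{proof}

\begin{claim}\label{claim:strict}
There is a constant $C_1$ such that $\Defect^=(f)\leq C_1\sigma(\defect_R(f))$ for all $f$.
\end{claim}
\begin{proof}
Let $f\colon S\to\Sym(n)$ have local defect $\eps>0$, so that $\eps\geq2/n$. Let $\varphi$ be an action of $\Gamma$ on $[N]$, with $n\leq N\leq2n$. Discard orbits of $\varphi$ one by one, until discarding the next would leave fewer than $n$ points. Apply Lemma \ref{lem:shrink} to that orbit, with $D$ the remaining excess over $n$. We get an action on a set $Y_0\subseteq[N]$ with $0\leq n-|Y_0|=O(n/\log n)$, which agrees with $\varphi$ on the generators at all but $O(n/\log n)$ points of $Y_0$. Rename the at most $N-n$ points of $Y_0\setminus[n]$ as points of $[n]\setminus Y_0$, and let the other points of $[n]\setminus Y_0$ be fixed.

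The resulting action on $[n]$ agrees with $\varphi$ at all but $O(N-n+n/\log n)$ points. By \eqref{eq:err},
\[
\Defect^=(f)=O\big(d_h(f,\varphi)+1/\log n\big).
\]
This also holds for $N>2n$, since then $d_h(f,\varphi)>1/2$. Take the infimum over $\varphi$, and note that $1/\log n\leq1/\log(2/\eps)=O(\sigma(\eps))$ by Claim \ref{claim:slow}.
\end{proof}

We can now prove clause $(3)$. By Claims \ref{claim:subdivide} and \ref{claim:strict}, the complex $\cX_m$, which has $2m$ edges, is $\rho$-cocycle stable with $\rho=C_1\sigma/m$. By Claim \ref{claim:slow}, $\rho(\eps)/\eps\to\infty$. Suppose that $\langle S|R'\rangle$ is $\rho'$-homomorphism stable. By \eqref{eq:compare}, there is $K\geq2$ with $\rho'(\eps)\geq\sigma(\eps/K)$ for all $\eps$. If $\sigma(\eps/K)\leq\sigma(\eps)/2$ held for all small $\eps$, then $\sigma$ would decay at least as fast as a power of $\eps$, contradicting Claim \ref{claim:slow}. Therefore
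\[
\limsup_{\eps\to0}\frac{\rho'(\eps)}{\rho(\eps)}\geq\frac{m}{2C_1}=\frac{|E(\cX_m)|}{4C_1}.
\]
This completes the proof of Theorem \ref{thm:tight}.\qed

\end{document}
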